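\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sU}{\mathcal U}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\scrX}{\mathscr X}
\newcommand{\scrY}{\mathscr Y}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gN}{\mathfrak N}
\newcommand{\gl}{\mathfrak l}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathrm O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
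\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\title[A short proof of singular global Torelli]{A short proof of the global Torelli theorem for singular symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global Torelli theorem of Bakker and Lehn for symplectic varieties with $b_2>4$ that are resolved by an irreducible symplectic manifold. A holomorphic Moser argument near the fibers of the resolution replaces the Hodge theory and the obstruction theory of the singular variety. A single horocycle replaces the classification of monodromy orbit closures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Verbitsky's global Torelli theorem \cite{Ve13}, together with work of Huybrechts \cite{Hu99} and Markman \cite{Ma11}, describes the marked moduli space of an irreducible symplectic manifold in terms of periods and K\"ahler cones. Bakker and Lehn \cite{BL21} extended this description to the singular varieties obtained by contracting such manifolds. The purpose of this article is to give a short proof of their theorem.

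An \emph{irreducible symplectic resolution} is a birational morphism $\pi:Y\to X$ from an irreducible symplectic manifold onto a normal compact K\"ahler variety, which is then symplectic in the sense of Beauville. We also call $\pi$ a \emph{contraction} of $Y$. A deformation of $X$ is \emph{locally trivial} if it is a product near each point of $X$. We begin with the following form of \cite[Theorem 1.1]{BL21}.

\begin{theorem}[see Propositions \ref{prop moser} and \ref{prop kuranishi}]\label{thm local}
Let $\pi:Y\to X$ be an irreducible symplectic resolution, let $\Lambda=\pi^*H^2(X,\Z)$, and let $\scrY\to S$ be the part of the Kuranishi family of $Y$ whose periods lie in $\P(\Lambda_\C)$. After shrinking $S$, the map $\pi$ extends to a morphism $\scrY\to\scrX$ over $S$ which locally on $\scrX$ is isomorphic to $\pi\times\id_S$. The family $\scrX\to S$ is the locally trivial Kuranishi family of $X$, and each $\pi_t:Y_t\to X_t$ is an irreducible symplectic resolution with $\pi_t^*H^2(X_t,\Z)=\Lambda$.
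\end{theorem}

In \cite{BL21} the local theory is built in three stages. Unobstructedness is proved by $T^1$-lifting, using the degeneration of a Hodge--de Rham spectral sequence for reflexive forms, which in turn uses the extension theorem of Kebekus--Schnell \cite{KS21}. The comparison with $\Def(Y)$ is then deduced for projective $X$ from Namikawa's theorem on $\Def(X)$ \cite{Na01a}. Non-projective $X$ are reached last, by ergodic theory. We need none of these steps. The periods of $\scrY\to S$ vanish on the fibers of $\pi$, and $R^1\pi_*\sO_Y=0$, so Moser's trick trivializes $\scrY$ near each fiber. The holomorphic Moser trick is due to Kaledin--Verbitsky \cite{KV02} in the formal setting and to Soldatenkov--Verbitsky \cite[Theorem 2.5]{SV21} in the analytic one. The latter apply it to families of contractions whose exceptional set is mapped to a point \cite[Theorem 3.11]{SV21}. Our observation is that it works along every fiber of every contraction and gives all the local theory that is required.

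Now let $\gM^\lt_\Lambda$ be the moduli space of $\Lambda$-marked varieties admitting an irreducible symplectic resolution, with the locally trivial Kuranishi spaces as charts, and let $P$ be its period map. If $K\subset H^{1,1}(Y,\R)$ is a K\"ahler chamber of a resolution (see Theorem \ref{thm smooth}), its \emph{restriction} is the interior of $\overline K\cap H^{1,1}(X,\R)$ in $H^{1,1}(X,\R)$.

\begin{theorem}[{Bakker--Lehn \cite[Theorem 1.3]{BL21}}]\label{thm main}
Let $\pi:Y\to X$ be an irreducible symplectic resolution with $b_2(X)>4$, let $\nu$ be a $\Lambda$-marking of $X$, and let $\gN^\lt_\Lambda$ be the connected component of $(X,\nu)$ in $\gM^\lt_\Lambda$.
\begin{enumerate}
\item The map $P:\gN^\lt_\Lambda\to\Omega_\Lambda$ is surjective, and it is injective over the complement of countably many hypersurfaces. Any two points of a fiber are inseparable, and the underlying varieties are birational.
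\item The fiber through $(X,\nu)$ is in bijection with the set of nonempty restrictions to $H^{1,1}(X,\R)$ of K\"ahler chambers of $Y$. A point corresponds to the cone that contains its K\"ahler classes.
\item The locally trivial monodromy group $\Mon^2(X)^\lt$ has finite index in the group $\O(H^2(X,\Z))$.
\end{enumerate}
\end{theorem}

The main issue is to contract far-away deformations of $Y$. Here we keep the idea of \cite{BL21}, made explicit by Amerik--Verbitsky \cite{AV21}, of contracting projective manifolds first and moving the contractions around by monodromy. Like the original proof, ours therefore rests on the smooth theory and on Ratner's theorem. However, the original proof quotes Verbitsky's classification of orbit closures in the period domain and his theorem lifting it to the space of chambers \cite{Ve17}. We only need the orbit of a chamber to accumulate at one rational class, and we prove this directly by applying Ratner's theorem to one explicit horocycle. The idea of placing a very general horocycle in a chamber comes from \cite[\S3]{Ve17}. We also do without the moduli space of resolutions, by showing directly that a period and a restricted chamber determine the contracted variety.

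Two later works bear on Theorem \ref{thm main}, and both use heavier tools. The Torelli theorem of \cite{BL22} requires no resolution, but it relies on the same Hodge theory and orbit classification as \cite{BL21}, and it gives surjectivity only in the $\Q$-factorial terminal case. The transcendental basepoint-free theorem of Hacon--Xie \cite{HX26} would supply the contractions, at the cost of the K\"ahler minimal model program. We use no result of \cite{BL21,BL22,HX26,Ve17}.

\subsection*{Outline}
Section \ref{sec prelim} recalls the smooth theory and the cohomology of a resolution, and constructs the horocycle. Section \ref{sec defo} proves Theorem \ref{thm local}. In Section \ref{sec global} we show that contractions exist and are unique, and deduce Theorem \ref{thm main}.

\subsection*{Notation and Conventions}
Varieties are complex analytic, and birational means bimeromorphic. A K\"ahler form on a singular variety has smooth strictly plurisubharmonic local potentials. We write $q$ for the Beauville--Bogomolov--Fujiki form and $q(a)=q(a,a)$. Markings are used to identify cohomology groups with fixed lattices and are usually dropped from the notation. A cone is a subset stable under $\R_{>0}$.

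\section{Periods, resolutions, and horocycles}\label{sec prelim}

We first recall what is needed about irreducible symplectic manifolds and their contractions. We then prove the one dynamical statement used in Section \ref{sec global}.

\subsection{The smooth case}
For a lattice $\Lambda$ of signature $(3,r)$, the period domain
\[
\Omega_\Lambda=\{[\sigma]\in\P(\Lambda_\C)\mid q(\sigma)=0,\ q(\sigma,\bar\sigma)>0\}
\]
is connected. We identify its points with oriented positive planes $p\subset\Lambda_\R$. The positive vectors in $p^\perp$ form two convex cones, the \emph{positive cones}.

Let $\gN'$ be a connected component of the moduli space of $\Lambda'$-marked irreducible symplectic manifolds. The period map $\gN'\to\Omega_{\Lambda'}$ is a local isomorphism \cite[Th\'eor\`eme 5]{Be83}. The K\"ahler classes of all $Y\in\gN'$ with period $p$ lie in the same positive cone $C'_p$, which depends continuously on $p$ \cite[\S4]{Ma11}. Recall also that $q(a,[E])\ge0$ if $a$ is nef and $E$ is an effective divisor.

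\begin{theorem}[Amerik, Huybrechts, Markman, Verbitsky]\label{thm smooth}
The following hold, where in \textup{(1)} and \textup{(2)} we assume $\rk\Lambda'>4$.
\begin{enumerate}
\item The stabilizer $\Gamma'$ of $\gN'$ has finite index in $\O(\Lambda')$.
\item There is a $\Gamma'$-invariant set $M\subset\Lambda'$, on which $q$ is negative and bounded, with the following property. For every $p\in\Omega_{\Lambda'}$, taking the K\"ahler cone is a bijection from the fiber of $\gN'$ over $p$ to the set of connected components of
\[
C'_p\smallsetminus\bigcup_{z\in M_p}z^\perp,\qquad M_p:=M\cap p^\perp.
\]
These components are the \emph{K\"ahler chambers}.
\item A birational map $\phi$ of irreducible symplectic manifolds induces a Hodge isometry $\phi_*$ on $H^2$ which is a parallel transport operator.
\item If $Y_1,Y_2\in\gN'$ have the same period, there are a birational map $\phi:Y_1\dashrightarrow Y_2$ and finitely many effective curves $R_j\subset Y_1$ and prime divisors $E_j\subset Y_2$ with
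\begin{equation}\label{eq cycle}
a=\phi_*a+\sum_j(a\cdot R_j)[E_j]\qquad\text{for all }a\in\Lambda'_\R.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) see \cite{Ve13} and its erratum. In (2), $M$ is the set of primitive MBM classes. The statement combines \cite[Theorem 8.1]{Hu99}, \cite[Theorem 5.16]{Ma11} and \cite[Theorems 1.17 and 1.19]{AV15} with the bound proved in \cite{AV20}. Part (3) is \cite[Theorem 3.1]{Ma11}. For (4), by \cite[Theorems 2.2 and 3.2]{Ma11} the identity of $\Lambda'$ is induced by an effective cycle in $Y_1\times Y_2$, consisting of the graph of a birational map and of components that do not dominate $Y_2$. Such a component acts as zero on $H^2$ unless it maps onto a divisor $E_j\subset Y_2$. In that case it acts by $a\mapsto(a\cdot R_j)[E_j]$, where $R_j$ is its general fiber over $E_j$.
\end{proof}

\begin{remark}\label{rem finite}
For $a\in C'_p$ the orthogonal complement of $p\oplus\R a$ is negative definite. Since $q$ is bounded on $M$, the loci $\{(p,a)\mid z\perp p,\ z\perp a\}$ with $z\in M$ form a locally finite family in the space of all such pairs $(p,a)$.
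\end{remark}

\subsection{Symplectic resolutions}\label{sec res}
Let $\pi:Y\to X$ be a contraction. As $K_Y$ is trivial, Grauert--Riemenschneider vanishing \cite{Ta85} gives $R\pi_*\sO_Y=\sO_X$. Then $R^1\pi_*\Z=0$ by the exponential sequence, so by the Leray spectral sequence $\pi^*$ gives an identification
\begin{equation}\label{eq leray}
H^2(X,\Z)=\{a\in H^2(Y,\Z)\mid a|_F=0\text{ for every fiber $F$ of }\pi\}.
\end{equation}
Since $R^2\pi_*\sO_Y=0$, the groups $H_2(F,\C)$ are spanned by curves \cite[(12.1.1), (12.1.3)]{KM92}. Hence
\begin{equation}\label{eq curves}
H^2(X,\C)=\{a\in H^2(Y,\C)\mid a\cdot R=0\text{ for every contracted curve }R\}.
\end{equation}

The space $H^{1,1}(X,\R):=H^2(X,\R)\cap H^{1,1}(Y)$ is the kernel of $H^2(X,\R)\to H^2(X,\sO_X)$, so it consists of the classes of $(1,1)$-forms on $X$ with smooth local potentials. The K\"ahler classes of $X$ therefore form an open subset of it. On $Y$ they are nef and of positive square. By \eqref{eq curves}, $H^2(X,\R)$ also contains the period plane of $Y$. Thus
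\[
N(\pi):=H^2(X,\R)^\perp\subset H^{1,1}(Y,\R)
\]
is negative definite, and $q$ has signature $(3,b_2(X)-3)$ on $H^2(X,\Z)$. By Theorem \ref{thm smooth}(3), this form and the period of $X$ do not depend on the resolution.

\begin{lemma}\label{lem face}
Assume $\rk\Lambda'>4$. Let $Y\in\gN'$ have period $p$, let $\pi:Y\to X$ be a contraction, and let $\kappa$ be a K\"ahler class on $X$. Then $N(\pi)$ is spanned by $M_p\cap\kappa^\perp$.
\end{lemma}

\begin{proof}
Consider the classes $b\in H^{1,1}(Y,\R)$ for which both $\kappa\pm\eps b$ are nef for small $\eps$. Such a class has degree zero on contracted curves, so it lies in $H^{1,1}(X,\R)$. Conversely, for $b\in H^{1,1}(X,\R)$ the classes $\kappa\pm\eps b$ are K\"ahler on $X$. On the other hand, by Remark \ref{rem finite} the nef cone is defined near $\kappa$ by prescribing a weak sign for each $q(z,\cdot)$ with $z\in M_p\cap\kappa^\perp$. So the classes in question are also exactly those orthogonal to $M_p\cap\kappa^\perp$. Now take orthogonal complements in $H^{1,1}(Y,\R)$.
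\end{proof}

\subsection{Horocycles}
Let $\Lambda$ have signature $(3,r)$ with $r\ge2$. Let $G$ be the identity component of $\SO(\Lambda_\R)$ and $\Gamma\subset G\cap\O(\Lambda)$ a subgroup of finite index. We use Ratner's orbit closure theorem \cite{Ra91} in its arithmetic form \cite[Proposition 3.2]{Sh91}:
\begin{quote}
\emph{If $A\in\so(\Lambda_\R)$ is nilpotent, the closure of $\Gamma\exp(\R A)$ in $G$ is $\Gamma L$, where $L$ is a closed connected subgroup whose Lie algebra contains $A$ and is defined over $\Q$.}
\end{quote}
The following argument condenses ideas from \cite[\S\S2--3]{Ve17}.

\begin{proposition}\label{prop horo}
Let $p\in\Omega_\Lambda$, let $C$ be a positive cone of $W=p^\perp$, and let $Q\subset W$ be an open cone meeting $\partial C\smallsetminus\{0\}$. Then there is $\omega\in Q\cap C$ such that the closure of $\Gamma\cdot(\{p\}\times(Q\cap C))$ in $\Omega_\Lambda\times\Lambda_\R$ contains pairs $(p',\omega')$ with $\omega'\in\Lambda_\Q$ arbitrarily close to $(p,\omega)$.
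\end{proposition}

\begin{proof}
Identify $\bigwedge^2\Lambda_\R$ with $\so(\Lambda_\R)$ by $(\ell\wedge w)(a)=q(\ell,a)w-q(w,a)\ell$. The pairs $(\ell,w)$ with $\ell\in\partial C\smallsetminus\{0\}$ and $w\in W\cap\ell^\perp$ form a real analytic manifold, which is connected because $r\geq2$. The elements $\ell\wedge w$ span a nonzero ideal of the simple Lie algebra $\so(W)$, hence all of it. So a subspace of $\so(\Lambda_\R)$ that does not contain $\so(W)$ contains $\ell\wedge w$ only for a nowhere dense set of pairs. By Baire's theorem we can choose a pair with $\ell\in Q$ such that every rational subspace containing $A:=\ell\wedge w$ contains $\so(W)$. In particular $A\neq0$, so $q(w)<0$.

We have $A\ell=0$ and $A^3=0$. Fix $a\in C$. Then $A^2a=2c\ell$ with $c=-\frac12q(\ell,a)q(w)>0$, and for $\omega=\ell+\eps a\in C$ with $\eps>0$ we get
\[
e^{sA}\omega=(1+\eps cs^2)\Bigl(\ell+\frac{\eps(a+sAa)}{1+\eps cs^2}\Bigr).
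\]
The fraction tends to zero with $\eps$, uniformly in $s\in\R$. For small $\eps$ the whole horocycle $e^{sA}\omega$ therefore lies in $Q\cap C$. Let $L$ be given by Ratner's theorem. As $e^{sA}$ fixes $p$, the closure in the statement contains $(gp,\rho g\omega)$ for all $g\in L$ and $\rho>0$.

By the choice of $A$, the Lie algebra $\gl$ of $L$ contains $\so(W)$. It is thus an $\so(W)$-submodule of $\bigwedge^2W\oplus(p\wedge W)\oplus\bigwedge^2p$. Since $W$ is absolutely irreducible and $\bigwedge^2p$ is a trivial module,
\[
\gl=\textstyle\bigwedge^2W\oplus(p_0\wedge W)\oplus\mathfrak t
\]
for subspaces $p_0\subset p$ and $\mathfrak t\subset\bigwedge^2p$. Put $W_0=p_0\oplus W$. The first two summands generate $\so(W_0)$ and are normalized by the abelian algebra $\mathfrak t$, so $[\gl,\gl]=\so(W_0)$. Hence $W_0=[\gl,\gl]\Lambda_\R$ is defined over $\Q$. As $\so(W_0)\subset\gl$ and $q(\omega)\ne0$, the vectors $\rho g\omega$ with $g\in L$ and $\rho$ close to $1$ cover a neighborhood of $\omega$ in $W_0$. Some of them are rational.
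\end{proof}

\section{Deformations}\label{sec defo}

In this section $\pi:Y\to X$ is any contraction and $\dim Y=2n$. Let $S\subset\Def(Y)$ be the locus where the period lies in $\P(H^2(X,\C))$, and let $f:\scrY\to S$ be the restriction of the Kuranishi family. By the local Torelli theorem for $Y$, the period map identifies $S$ with an open subset of the period domain of $X$, and the Kodaira--Spencer map identifies $T_0S$ with
\begin{equation}\label{eq tangent}
H^{1,1}(Y)\cap H^2(X,\C)\subset H^{1,1}(Y)\cong H^1(Y,T_Y).
\end{equation}
We take $S$ to be a ball with coordinates $t_1,\dots,t_m$ and shrink it as needed.

\begin{proposition}\label{prop moser}
The map $\pi$ extends to a morphism $\Pi:\scrY\to\scrX$ over $S$ to a deformation of $X$. Over a neighborhood in $\scrX$ of any point $x\in X$, the morphism $\Pi$ is isomorphic to $\pi\times\id_S$.
\end{proposition}

\begin{proof}
Since $\pi_*\sO_Y=\sO_X$ and $R^1\pi_*\sO_Y=0$, every deformation of $Y$ blows down to a flat deformation of $X$ \cite[Proposition 11.4]{KM92}. This gives $\Pi$. The cone of $\sO_\scrX\to R\Pi_*\sO_\scrY$ has bounded coherent cohomology. Tensoring it with the Koszul complex of $t_1,\dots,t_m$ gives the cone of $\sO_X\to R\pi_*\sO_Y$, which is zero. By Nakayama's lemma $R\Pi_*\sO_\scrY=\sO_\scrX$ near $X$. Writing $F=\pi^{-1}(x)$ and $|_F$ for topological restriction of sheaves, we obtain
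\begin{equation}\label{eq stalks}
H^0(F,\sO_\scrY|_F)=\sO_{\scrX,x},\qquad H^1(F,\sO_\scrY|_F)=0.
\end{equation}

Choose a relative holomorphic symplectic form $\sigma=(\sigma_t)$ on $\scrY$, and let $\partial=\partial/\partial t_i$. Call a holomorphic vector field $\xi$ on an open subset of $\scrY$ a \emph{symplectic lift} if it projects to $\partial$ and $\sL_\xi\sigma=0$ as a relative form. For vertical $\zeta$ we have $\sL_\zeta\sigma=d\iota_\zeta\sigma$. By the relative Poincar\'e lemma, symplectic lifts therefore exist locally and form a torsor under the sheaf $\sZ$ of closed relative holomorphic $1$-forms. Let $\beta\in H^1(\scrY,\sZ)$ be its class, and let $\delta$ be the boundary map of
\[
0\to f^{-1}\sO_S\to\sO_\scrY\to\sZ\to0.
\]
We claim that, up to sign,
\[
\delta\beta=\partial[\sigma_t]\quad\text{in}\quad H^2(\scrY,f^{-1}\sO_S)=H^2(Y,\C)\otimes\sO(S).
\]
Indeed, glue local symplectic lifts $\xi_\alpha$ to a $C^\infty$ lift $\xi$ by a partition of unity. On each $Y_t$ the class $\partial[\sigma_t]$ is represented by $\sL_\xi\sigma$. This form has the local primitives $\iota_{\xi-\xi_\alpha}\sigma$, whose differences form a cocycle representing $\beta$.

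By the definition of $S$, the class $[\sigma_t]$ stays in $H^2(X,\C)$, and hence so does its derivative. Thus $\delta\beta$ restricts to zero on $F$. By \eqref{eq stalks} the map $\delta$ is injective on $H^1(F,\sZ|_F)$, so $\partial$ has a symplectic lift on a neighborhood of $F$.

As $F$ is compact, composing the flows of such lifts for $i=1,\dots,m$ gives an isomorphism of germs $(Y\times S,F\times\{0\})\cong(\scrY,F)$ over $S$ which is the identity on $Y$. By \eqref{eq stalks} and its analog for the trivial family, the rings of holomorphic functions on these germs are $\sO_{X\times S,(x,0)}$ and $\sO_{\scrX,x}$. The isomorphism therefore descends to an isomorphism $(X\times S,(x,0))\cong(\scrX,x)$. Since $\Pi$ and $\pi\times\id_S$ are proper, the proposition follows.
\end{proof}

To see that $\scrX$ contains all small locally trivial deformations of $X$, we lift vector fields. The next lemma is known (compare \cite[\S3]{BL21}), but the following proof avoids extension theorems for differential forms.

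\begin{lemma}\label{lem vector}
The natural injection $\pi_*T_Y\to T_X$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\xi$ be a germ of a vector field on $X$ and $\varphi:U\times\Delta\to X$ its local flow \cite{Ka65}. Put $V=\pi^{-1}(U)$. Then $\varphi$ lifts to a meromorphic map $\psi:V\times\Delta\dashrightarrow Y$, whose indeterminacy locus has codimension at least two. Fix a general $t\in\Delta$, so that this locus meets $V\times\{t\}$ in a subset $Z$ of codimension at least two in $V$.

Let $\sigma$ be the symplectic form. As $X$ is normal, $\varphi_t^*\sigma^n=u\sigma^n$ on the regular part of $U$ for a unit $u\in\sO(U)$. Hence $\psi_t^*\sigma^n=(u\circ\pi)\sigma^n$ on $V\smallsetminus Z$, and $d\psi_t$ is invertible there. The holomorphic vector field $(d\psi_t)^{-1}(\partial\psi/\partial t)$ on $V\smallsetminus Z$ agrees with $\xi$ on a dense open set, and it extends to $V$ by Hartogs' theorem.
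\end{proof}

\begin{proposition}\label{prop kuranishi}
The family $\scrX\to S$ is the locally trivial Kuranishi family of $X$. After shrinking $S$, each $\pi_t:Y_t\to X_t$ is a contraction with $H^2(X_t,\Z)=H^2(X,\Z)$ inside $H^2(Y,\Z)$.
\end{proposition}

\begin{proof}
By \cite[(0.3)]{FK87} there is a Kuranishi space $\Def^\lt(X)$ for locally trivial deformations, with tangent space $H^1(X,T_X)$. Consider the maps
\[
T_0S\to H^1(X,T_X)=H^1(X,\pi_*T_Y)\hookrightarrow H^1(Y,T_Y)\cong H^{1,1}(Y),
\]
where the first is the Kodaira--Spencer map of $\scrX$ and the injection comes from the Leray spectral sequence. Computing in the product charts of Proposition \ref{prop moser} shows that the composition is the Kodaira--Spencer map of $\scrY$, which is injective with image \eqref{eq tangent}. A class coming from $H^1(X,\pi_*T_Y)$ vanishes near each fiber of $\pi$. It thus has degree zero on contracted curves, and lies in \eqref{eq tangent} by \eqref{eq curves}. So the classifying map $S\to\Def^\lt(X)$ is bijective on Zariski tangent spaces. As $S$ is smooth, it is an isomorphism of germs.

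After shrinking $S$, finitely many product charts $U\times S$ cover $\scrX$. Hence $X_t$ is normal and $\pi_t$ is birational. Moreover $X_t$ is K\"ahler, as is every small deformation of a compact K\"ahler variety with rational singularities \cite[Proposition 5]{Na01b}. The charts give homotopies in $\scrY$ between the fibers of $\pi_t$ and those of $\pi$, so the last claim follows from \eqref{eq leray}.
\end{proof}

This proves Theorem \ref{thm local}. For any $t\in S$ the classifying map $(S,t)\to\Def^\lt(X_t)$ commutes with the period maps, so it is an isomorphism as well. The spaces $S$ thus form an atlas of $\gM^\lt_\Lambda$, and $P$ is a local isomorphism.

\section{Contractions, the period map, and monodromy}\label{sec global}

We now attach a marked variety to each restricted chamber and show that this parametrizes $\gN^\lt_\Lambda$. Throughout, $\pi:Y\to X$ and $\nu$ are as in Theorem \ref{thm main}. We identify $\Lambda$ with $H^2(X,\Z)$ by $\nu$, put $\Lambda'=H^2(Y,\Z)$ and $N=N(\pi)$, and let $\gN'$ be the component containing $Y$. By Lemma \ref{lem face}, $N$ is spanned by the finite set $M\cap N$.

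Let $\Gamma\subset G\cap\O(\Lambda)$ consist of the isometries whose extension by the identity of $N$ lies in $\Gamma'$. The elements of a suitable congruence subgroup of $\O(\Lambda)$ extend in this way to $\Lambda'$, so $\Gamma$ has finite index in $\O(\Lambda)$ by Theorem \ref{thm smooth}(1).

\subsection{Restricted chambers}
For $p\in\Omega_\Lambda$ put $W_p=p^\perp\cap\Lambda_\R$ and $C_p=C'_p\cap W_p$. The orthogonal projection of $z\in M_p\smallsetminus N$ to $\Lambda_\R$ is a nonzero rational vector of $W_p$. Define
\[
\sU=\{(p,\omega)\mid p\in\Omega_\Lambda,\ \omega\in C_p,\ q(z,\omega)\ne0\text{ for all }z\in M_p\smallsetminus N\}.
\]
By Remark \ref{rem finite}, $\sU$ is obtained from the connected manifold of all pairs $(p,\omega)$ with $\omega\in C_p$ by removing a locally finite union of closed submanifolds of real codimension three. So $\sU$ is open and connected. It is $\Gamma$-invariant and surjects onto $\Omega_\Lambda$. We call the connected components of its fibers \emph{restricted chambers}.

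Fix $\lambda\in N$ with $q(z,\lambda)\neq0$ for all $z\in M\cap N$. For $k=(p,\omega)\in\sU$, Remark \ref{rem finite} gives $\eps_0>0$, locally uniform in $k$, such that the classes $\omega+\eps\lambda$ with $0<\eps\le\eps_0$ lie in a single K\"ahler chamber. Let $Y(k)\in\gN'$ be the marked manifold with period $p$ and with this K\"ahler cone. For $\gamma\in\Gamma$, the manifolds $Y(\gamma k)$ and $Y(k)$ differ only in their markings.

\begin{lemma}\label{lem chambers}
The restricted chambers over $p$ are exactly the nonempty restrictions to $W_p$ of K\"ahler chambers. The map $k\mapsto Y(k)$ is continuous. It is constant on each restricted chamber $D$, and the K\"ahler cone of its value there restricts to $D$.
\end{lemma}

\begin{proof}
A K\"ahler chamber is defined in $C'_p$ by prescribing the sign of $q(z,\cdot)$ for all $z\in M_p$. This functional vanishes on $W_p$ precisely when $z\in N$. The restriction of the chamber is therefore defined in $C_p$ by the same strict inequalities for $z\in M_p\smallsetminus N$, so it is empty or a restricted chamber. For $Y(p,\omega)$ the signs are those of $q(z,\omega)$ for $z\notin N$ and those of $q(z,\lambda)$ for $z\in N$. This proves everything except continuity.

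K\"ahler classes form an open subset of the bundle of real $(1,1)$-classes over $\Def(Y(k))$. For $k'=(p',\omega')$ near $k$, the class $\omega'+\eps_0\lambda$ is thus K\"ahler on the member of the Kuranishi family with period $p'$. By Theorem \ref{thm smooth}(2) this member is $Y(k')$.
\end{proof}

\subsection{Existence and uniqueness of contractions}
Call a contraction $Y_1\to X_1$ of a manifold $Y_1\in\gN'$ a \emph{$\Lambda$-contraction} if $H^2(X_1,\Q)=\Lambda_\Q$. By Section \ref{sec res}, the period of $Y_1$ then lies in $\Omega_\Lambda$, and the K\"ahler classes of $X_1$ lie in the restriction of the K\"ahler cone of $Y_1$. This restriction is therefore a restricted chamber, which we call the \emph{chamber} of the contraction.

\begin{proposition}\label{prop exist}
For every $k\in\sU$ there is a $\Lambda$-contraction $Y(k)\to X(k)$.
\end{proposition}

\begin{proof}
Call $k$ \emph{good} if such a contraction exists. The good points form a $\Gamma$-invariant union of restricted chambers. This set is open in $\sU$, by Theorem \ref{thm local} and the continuity of $k\mapsto Y(k)$.

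Suppose that $k=(p,\omega)$ with $\omega\in\Lambda_\Q$. Then $\omega$ is a rational nef class of positive square, so $Y(k)$ is projective \cite[Theorem 3.11 and erratum]{Hu99}. The basepoint-free theorem \cite[Theorem 3.3]{KM98} gives a contraction $\pi_k$ such that $\omega$ is the pullback of an ample class. By Lemma \ref{lem face}, $N(\pi_k)$ is spanned by $M_p\cap\omega^\perp=M\cap N$. Hence $N(\pi_k)=N$, and $k$ is good.

Now let $D$ be any restricted chamber over $p$. If $W_p$ is defined over $\Q$, then $D$ contains a rational class and we are done. Otherwise choose $0\neq\eta\in W_p$ orthogonal to $W_p\cap\Lambda_\Q$. Then $\eta$ is orthogonal to $M_p$, so the open convex cone $Q=D+\R\eta$ satisfies $Q\cap C_p=D$. Since $Q$ contains lines and $C_p$ does not, $Q$ meets $\partial C_p$, and being open it meets $\partial C_p\smallsetminus\{0\}$. By Proposition \ref{prop horo} and the openness of $\sU$, the closure of $\Gamma\cdot(\{p\}\times D)$ contains a point $(p',\omega')\in\sU$ with $\omega'$ rational. This point is good. Hence $\Gamma\cdot(\{p\}\times D)$ contains a good point, and so all points of $\{p\}\times D$ are good.
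\end{proof}

The next proof combines a computation in the style of Huybrechts \cite[\S2]{Hu03} with the usual argument for the negativity lemma.

\begin{proposition}\label{prop unique}
Let $\pi_i:Y_i\to X_i$, $i=1,2$, be $\Lambda$-contractions with the same period $p$ and the same chamber $D$. Then there is an isomorphism $X_1\cong X_2$ inducing the identity of $\Lambda_\Q$.
\end{proposition}

\begin{proof}
Take $\phi$ as in \eqref{eq cycle}, and let $a\in D$, so that $a$ is nef on both $Y_i$. Then $e=a-\phi_*a$ is the class of an effective $\R$-divisor on $Y_2$, and
\[
0=q(a)-q(\phi_*a)=q(a,e)+q(\phi_*a,e).
\]
Both summands on the right are nonnegative, the second because it equals $q(a,\phi_*^{-1}e)$ and $\phi_*^{-1}e$ is effective on $Y_1$. So both vanish, and so does their difference $q(e)$. As $q$ is negative definite on $H^{1,1}(Y_2,\R)\cap a^\perp$, we get $e=0$. Thus $\phi_*$ is the identity on $D$, hence on $W_p$. By \eqref{eq cycle} it is also the identity on $p$, hence on $\Lambda_\R$.

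Resolve $\phi$ by birational morphisms $g_i:\widetilde Y\to Y_i$ from a compact K\"ahler manifold. For a K\"ahler form $\theta$ on $\widetilde Y$, the positive current $g_1^*g_{1*}\theta$ agrees with $\theta$ outside the exceptional set, so it dominates $\theta$. Passing to the limit, $g_1^*g_{1*}b-b$ is pseudoeffective for every nef class $b$. Taking $b=g_2^*a$ shows that $g_1^*a-g_2^*a$ is pseudoeffective. By symmetry so is its negative, and therefore $g_1^*a=g_2^*a$ for all $a\in D$.

Now let $a$ be a K\"ahler class of $X_2$. Since $a\in H^2(X_1,\R)$ as well, $g_2^*a$ vanishes on the fibers of $\pi_1g_1$. These are connected compact subspaces of a K\"ahler manifold, so $\pi_2g_2$ is constant on them. By symmetry the maps $\pi_ig_i$ have the same fibers. They are proper with $(\pi_ig_i)_*\sO_{\widetilde Y}=\sO_{X_i}$, so $\phi$ descends to an isomorphism $X_1\cong X_2$. It acts on $\Lambda_\Q$ as $\phi_*$ does.
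\end{proof}

\subsection{The Torelli theorem}
It remains to see that the varieties $X(k)$ fill out a connected component of the moduli space.

\begin{proposition}\label{prop param}
The assignment $k\mapsto X(k)$ induces a bijection from the set of pairs $(p,D)$, with $p\in\Omega_\Lambda$ and $D$ a restricted chamber over $p$, onto $\gN^\lt_\Lambda$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm local}, Lemma \ref{lem chambers} and Proposition \ref{prop unique}, for $k'=(p',\omega')$ near $k$ the variety $X(k')$ is the member of the Kuranishi family of $X(k)$ with period $p'$. In particular the lattice $H^2(X(k),\Z)\subset\Lambda_\Q$ is locally constant. By Proposition \ref{prop unique} we have $X=X(k_0)$ for some $k_0$. Since $\sU$ is connected, the lattice is always $\Lambda$, and we obtain a continuous map $\sU\to\gN^\lt_\Lambda$. It is constant on restricted chambers. Conversely, the marked variety $X(k)$ determines $p$, and it determines $D$ as the restricted chamber containing its K\"ahler classes.

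For surjectivity it suffices to show that every chart of $\gM^\lt_\Lambda$ which meets the image is contained in it. Let the chart be given by $\scrY\to\scrX\to S$ as in Theorem \ref{thm local}, and suppose that $X_t\cong X(k)$ as marked varieties. Then $Y_t$ and $Y(k)$ are resolutions of the same variety. By Theorem \ref{thm smooth}(3), the birational map between them gives a marking of $Y_t$ which extends that of $X_t$ and for which $Y_t\in\gN'$. Transporting this marking over $S$ makes every $Y_s\to X_s$ a $\Lambda$-contraction. By Proposition \ref{prop unique}, the marked variety $X_s$ is $X(k')$ for any $k'$ in its chamber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Part (2) follows from Proposition \ref{prop param} and Lemma \ref{lem chambers}.

For (1), $P$ is surjective because $\sU\to\Omega_\Lambda$ is. Outside countably many hypersurfaces we have $p^\perp\cap\Lambda=0$. Then $M_p\subset N$, so there is only one restricted chamber and the fiber is a point. These periods are dense and $P$ is open, so any neighborhoods of two points in the same fiber intersect. The underlying varieties have resolutions in the same fiber of $\gN'\to\Omega_{\Lambda'}$, so they are birational by Theorem \ref{thm smooth}(4).

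For (3), let $\gamma\in\Gamma$. The point $X(\gamma k_0)\in\gN^\lt_\Lambda$ is $X$ with its marking changed by $\gamma$. Join it to $X(k_0)$ by a finite chain of overlapping charts, and glue their families along one common fiber for each overlap and along the two copies of $X$ at the ends. This gives a locally trivial family with monodromy $\gamma^{\pm1}$ around the resulting loop. So $\Mon^2(X)^\lt$ contains the finite index subgroup $\Gamma$ of $\O(\Lambda)$.
\end{proof}

\end{document}
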